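# Spectral sparsification in dynamic streams without bucketing or pseudorandom generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a $(1\pm\varepsilon)$-spectral sparsifier of an $n$-vertex graph can be recovered from a single-pass linear sketch in $\tilde O(n/\varepsilon^2)$ space and time. Earlier proofs cluster the vertices in the effective resistance metric and use a purpose-built pseudorandom generator. We need neither. Our decoder multiplies the sketch by approximations to $(L+\gamma I)^{-1}$, for $O(\log n)$ values of $\gamma$, and decodes each column. One elementary lemma, proved by taking the minimum of two potentials, shows that these columns detect every edge.

## 1. Introduction

An unweighted graph $G=(V,E)$ on $n\ge2$ vertices, with Laplacian $L$, is presented as a stream of edge insertions and deletions. The notation $\tilde O$ hides factors polylogarithmic in $n$. As usual, the stream is independent of the algorithm's random choices, and recovery time counts arithmetic operations on reals. The sketch itself consists of $O(\log n)$-bit integers.

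**Theorem.** Fix a constant $c>0$. For every $\varepsilon\in(0,1)$ there is a linear sketch of $G$ that is maintained in one pass, with $\tilde O(1)$ time per update and $\tilde O(n/\varepsilon^2)$ bits of space, including its randomness. From the sketch, in $\tilde O(n/\varepsilon^2)$ time and space, one recovers with probability at least $1-n^{-c}$ a weighted subgraph $H$ of $G$ that has $O(\varepsilon^{-2}n\log n)$ edges and satisfies
$$(1-\varepsilon)L\preceq L_H\preceq(1+\varepsilon)L .$$

For $\varepsilon\ge1$ the empty graph is a sparsifier. For $\varepsilon<1/n$ we can store the adjacency matrix. So we assume $1/n\le\varepsilon<1$.

### Previous results

Ahn, Guha and McGregor [AGM13] obtained space $\tilde O(n^{5/3}/\varepsilon^2)$. Kapralov, Lee, Musco, Musco and Sidford [KLMMS17] obtained space $\tilde O(n/\varepsilon^2)$, but their decoder tests all $\binom n2$ pairs. The main theorem of Kapralov, Mousavifar, Musco, Musco and Nouri [KMMMN19] gives space and recovery time $\varepsilon^{-2}n^{1.4+o(1)}$, with the same output guarantee as above. The Theorem therefore implies it.

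The nearly linear bounds are due to Kapralov, Nouri, Sidford and Tardos [KNST19]; see also the joint paper [KMMMNST20]. Theirs is the simplest previous proof that I know. It adds two components to the framework of [KLMMS17].

1. **Bucketing.** The vertices are embedded in Euclidean space and partitioned geometrically at every resistance scale. Flows are routed within each bucket and decoded against an edge sample of the matching rate.
2. **A fast pseudorandom generator.** This is constructed in [KMMMN19] from the Nisan–Zuckerman generator and a locally computable extractor. It is still used in recent graph sketches [LMW26].

### What is new

The contribution is a simpler algorithm and proof. The bounds in the Theorem are those of [KNST19].

- **Bucketing is removed.** Lemma 1 shows that every effective resistance is certified, up to a constant factor, by a single column of one of the matrices $(L+\gamma I)^{-1}$. The framework of [KLMMS17] already approximates these matrices. This lemma is the main new idea.
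- **The generator is removed.** The analysis needs only $O(\log n)$-wise independence, and the whole sketching matrix is described by $O(\log^3n)$ random bits.
- **The sampling levels are merged.** One random rescaling of the edges replaces the separate sketches for different sampling rates. The recovered sample has the required size, with no further sparsification.

Several ideas are borrowed. The chain of regularized Laplacians is from [LMP13, KLMMS17], and applying heavy hitters to potential differences is from [KLMMS17]. Resistance sampling is from [SS11], and its analysis under bounded independence is from [DMVZ20]. The rescaling is precision sampling [AKO11]. Splitting a resistance into two terms, one for each endpoint, appears in [KNST19].

Beyond textbook facts, we quote three results: the matrix Bernstein inequality, the Johnson–Lindenstrauss lemma, and a fast Laplacian solver. None concerns streaming, and the earlier proofs also rely on matrix concentration, dimension reduction and a fast solver.

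### Notation

Let $V=\{0,\dots,n-1\}$ and $J=\lceil\log_2n\rceil$. Let $P$ be the set of vertex pairs. We identify $e=\{u,v\}$, where $u<v$, with the nonzero $2J$-bit string formed by writing $u$ and then $v$. Let $\chi_w$ be the indicator vector of $w$, and put $b_e=\chi_u-\chi_v$.

The matrix $B\in\mathbb R^{P\times V}$ has row $b_e^\top$ for $e\in E$ and a zero row for $e\notin E$. Thus $L=B^\top B$ and $0\preceq L\preceq nI$. For $i\ge0$ put
$$\gamma_i=n2^{-i},\qquad K_i=L+\gamma_iI,\qquad r_i(a)=a^\top K_i^{-1}a .$$
Since $K_i\preceq2K_{i+1}$, $K_0\succeq nI$ and $K_i\preceq 2nI$, we have
$$r_{i+1}(a)\le2r_i(a),\qquad r_0(\chi_w)\le 1/n\le r_i(b_e).\tag{1}$$

"With high probability" (w.h.p.) means with failure probability at most $n^{-c'}$, where the constant $c'$ can be taken as large as we wish. We use only polynomially many such events. Throughout, $k=\Theta(\log n)$ is an even integer with a sufficiently large implied constant.

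## 2. The grounding lemma

The matrix $K_i$ describes the network in which every vertex of $G$ is joined to a common ground by a conductance $\gamma_i$. In this network, $r_i(b_e)$ is the resistance between the endpoints of $e$, and $r_i(\chi_w)$ is the resistance from $w$ to the ground.

Bucketing is used in [KNST19] to find a reference vertex near both endpoints of an unknown edge. We use the ground instead. At a suitable scale it is near both endpoints, and yet it does not short-circuit them.

**Lemma 1.** Let $e=\{u,v\}\in P$, let $\ell\ge0$, and put $R=r_\ell(b_e)$. There is an $i\in\{0,\dots,\ell\}$ such that
$$\max\{r_i(\chi_u),r_i(\chi_v)\}\le2R\qquad\text{and}\qquad r_i(b_e)\ge R/2 .$$

*Proof.* By (1), the first inequality holds for $i=0$. Take the largest $i\le\ell$ for which it holds. If $i=\ell$, we are done. Otherwise it fails at $i+1$, so by (1) one endpoint, say $u$, has $r_i(\chi_u)>R$.

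Consider the potentials $\varphi=K_\ell^{-1}(\chi_u-\chi_v)/R$ and $\psi=K_i^{-1}\chi_u/r_i(\chi_u)$. They satisfy
$$\varphi_u-\varphi_v=1,\qquad \varphi^\top L\varphi\le\varphi^\top K_\ell\varphi=1/R,$$
$$\psi_u=1,\qquad \psi^\top K_i\psi=1/r_i(\chi_u)<1/R .$$
Define
$$z_w=\min\{|\varphi_w-\varphi_v|,\ |\psi_w|\}\qquad(w\in V).$$
Then $z_u=1$, $z_v=0$ and $\|z\|_2\le\|\psi\|_2$. For all $w,w'$ we also have
$$|z_w-z_{w'}|\le\max\{|\varphi_w-\varphi_{w'}|,\ |\psi_w-\psi_{w'}|\}.$$
Squaring and summing over the edges gives
$$z^\top K_iz\le\varphi^\top L\varphi+\psi^\top L\psi+\gamma_i\|\psi\|_2^2\le2/R .$$
By Cauchy–Schwarz, $1=(b_e^\top z)^2\le r_i(b_e)\cdot z^\top K_iz\le 2r_i(b_e)/R$. ∎

## 3. Three standard tools

The lemmas in this section are known in substance. We derive the exact forms that we need. Recall that a random polynomial of degree less than $k$ over $\mathbb F_{2^m}$ gives $k$-wise independent uniform $m$-bit strings from a seed of $km$ bits. We always have $m=O(\log n)$.

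### Concentration under bounded independence

The following moment argument is as in [DMVZ20]. Here $\|\cdot\|$ is the spectral norm.

**Lemma 2.** Let $X_1,\dots,X_N$ be $k$-wise independent symmetric $d\times d$ matrices, with $d\le n$ and $0\preceq X_j\preceq I$. Suppose $\sum_j\mathbb EX_j\preceq\mu I$, where $\mu\ge k$. Then w.h.p.
$$\Big\|\sum_j(X_j-\mathbb EX_j)\Big\|\le3\sqrt{k\mu},\qquad\text{and hence}\qquad\Big\|\sum_jX_j\Big\|\le4\mu .$$

*Proof.* Put $W_j=X_j-\mathbb EX_j$ and $W=\sum_jW_j$. Each term in the expansion of $\operatorname{tr}W^k$ involves at most $k$ of the matrices. So in bounding $\mathbb E\operatorname{tr}W^k$ we may assume full independence.

The matrix Bernstein inequality [Tro12, Theorem 1.4] applies to independent, symmetric, mean-zero $W_j$ with $\|W_j\|\le1$ and $\sum_j\mathbb EW_j^2\preceq\mu I$. These conditions hold because $-I\preceq W_j\preceq I$ and $\mathbb EW_j^2\preceq\mathbb EX_j^2\preceq\mathbb EX_j$. It gives
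$$\Pr[\|W\|\ge t]\le2d\exp\Big(\frac{-t^2}{2\mu+2t/3}\Big)\le2d\big(e^{-t^2/(4\mu)}+e^{-3t/4}\big).$$
Integrating against $kt^{k-1}\,dt$ and using $\mu\ge k$,
$$\mathbb E\operatorname{tr}W^k\le d\,\mathbb E\|W\|^k\le2d^2\big((4\mu)^{k/2}(k/2)!+(4/3)^kk!\big)\le4d^2(2k\mu)^{k/2}.$$
Now return to the $k$-wise independent matrices. Since $k$ is even, $\|W\|^k\le\operatorname{tr}W^k$. Markov's inequality gives $\Pr[\|W\|>3\sqrt{k\mu}]\le4d^2(2/9)^{k/2}$. ∎

### Heavy hitters

This is CountSketch [CCF02] with the usual bit tests, as in [CM05].

**Lemma 3.** Let $1\le M\le n^{O(1)}$. There is a random $\{0,\pm1\}$-matrix $S$, with $\tilde O(M)$ rows and columns indexed by $P$, and a decoder running in time $\tilde O(M)$, with the following property. For every fixed $y\in\mathbb R^P$ with $\sum_e\min\{y_e^2,1\}\le M$, w.h.p. the decoder maps $Sy$ to a set $F$ such that
$$\{e:|y_e|\ge1\}\subseteq F\subseteq\{e:y_e\ne0\}.$$
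The matrix $S$ has a seed of $O(\log^2n)$ bits, and the nonzero entries of any column can be listed in $\tilde O(1)$ time.

*Proof.* Let $\beta$ be the least power of two that is at least $100JM$. One repetition chooses, independently, pairwise independent uniform hash functions $g:P\to\{1,\dots,\beta\}$ and $\sigma:P\to\{\pm1\}$. Each cell $q\le\beta$ has $2J$ counters. Its $j$th counter is the sum of $\sigma(f)y_f$ over the pairs $f$ that have $g(f)=q$ and $j$th bit equal to $1$.

A cell *spells* the string whose $j$th bit is $1$ exactly when its $j$th counter has absolute value at least $1/2$. The repetition *votes* for $e$ if cell $g(e)$ spells $e$. We use $k$ independent repetitions and output the pairs with more than $k/2$ votes. One scan of the cells finds all votes, and the resource bounds follow.

Fix $e$ and a repetition. At most $M$ pairs $f\ne e$ have $|y_f|\ge1$, so the probability that one of them lands in cell $g(e)$ is at most $M/\beta$. The contribution of the remaining pairs $f\ne e$ to any one counter of this cell has second moment at most $M/\beta$. By Chebyshev's inequality, except with probability $(1+8J)M/\beta<1/10$, the total contribution of the pairs other than $e$ has absolute value less than $1/2$ in every counter of the cell.

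In that event, the cell spells $e$ if $|y_e|\ge1$. It spells the zero string, which is not $e$, if $y_e=0$. A Chernoff bound over the repetitions and a union bound over $e$ finish the proof. ∎

### Solving systems and estimating resistances

This is the method of [SS11] for an explicitly given graph.

**Lemma 4.** Suppose we are given $A=L_H+\gamma I$, where $\gamma>0$ and $H$ is a weighted graph with $\tilde O(n)$ edges. Suppose $\frac12K\preceq A\preceq\frac32K$. In $\tilde O(n)$ time we can construct

- a symmetric matrix $Z$, stored implicitly and applicable to a vector in $\tilde O(n)$ time, and
- a function $\rho$ on the vectors $\chi_w$ ($w\in V$) and $b_e$ ($e\in P$), computable in $O(\log n)$ time,

such that w.h.p., for all these vectors $a$,
$$K^{-1}\preceq Z\preceq10K^{-1},\qquad a^\top K^{-1}a\le\rho(a)\le10\,a^\top K^{-1}a .\tag{2}$$

*Proof.* Join every vertex of $H$ to a new ground vertex by an edge of weight $\gamma$, and let $\hat L$ be the resulting Laplacian. Deleting the ground row and column from $\hat L$ gives $A$.

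For the Laplacian $\hat L$ of a connected graph with $m$ edges, the algorithm of [KS16, Theorem 1.1] computes a sparse Cholesky factor $\hat C$ in expected time $O(m\log^3n)$. This factor is triangular up to a row permutation, and w.h.p. $\frac12\hat L\preceq\hat C\hat C^\top\preceq\frac32\hat L$. Restarting slow runs makes the time and the number of nonzeros $\tilde O(n)$ w.h.p. After its zero column is dropped, $\hat C$ has $n$ independent columns, each summing to zero.

Let $C$ be $\hat C$ without the ground row. Then $\frac14K\preceq CC^\top\preceq\frac94K$. We can apply $C^{-1}$ and $C^{-\top}$ in $\tilde O(n)$ time by substitution. Indeed, $Cf=a$ is equivalent to $\hat Cf=(a,-\sum_wa_w)$. To solve $C^\top x=f$, solve $\hat C^\top\hat x=f$ and shift $\hat x$ by a constant so that it vanishes at the ground.

Put $Z=\frac94C^{-\top}C^{-1}$, so that $K^{-1}\preceq Z\preceq9K^{-1}$. By the Johnson–Lindenstrauss lemma [Ach03], a suitably scaled random sign matrix $Q$ with $O(\log n)$ rows satisfies $\|f\|_2^2\le\|Qf\|_2^2\le\frac{10}9\|f\|_2^2$ for any $n^2$ fixed vectors $f$, w.h.p. Compute $QC^{-1}$ row by row, and put $\rho(a)=\frac94\|QC^{-1}a\|_2^2$. ∎

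## 4. The algorithm

There are stages $\ell=0,\dots,T$, where $T=3J$. Put $\delta_\ell=1/4$ for $\ell<T$ and $\delta_T=\varepsilon/2$, and let
$$\alpha_\ell=36k/\delta_\ell^2,\qquad M_\ell=4\cdot600^2(J+1)\alpha_\ell .$$

**The sketch.** Each stage uses its own independent randomness. Stage $\ell$ chooses $k$-wise independent scales $s_e\in\{1,2,4,\dots,2^J\}$, for $e\in P$, with
$$\Pr[s_e\ge t]=t^{-2}\qquad(t=1,2,4,\dots,2^J).$$
To do so, hash $e$ to $2J$ bits, let $j$ be the number of leading zeros, and put $s_e=2^{\lfloor j/2\rfloor}$. Note that $\mathbb Es_e^2\le J+1$.

Let $D_\ell=\operatorname{diag}(s_e)$. Independently, take $S_\ell$ from Lemma 3 with $M=M_\ell$. During the stream, maintain
$$Y_\ell=S_\ell D_\ell B .$$

**Recovery.** Let $H_{-1}$ be the empty graph. For $\ell=0,\dots,T$, do the following.

1. Apply Lemma 4 to $L_{H_{\ell-1}}+\gamma_\ell I$, obtaining $Z_\ell$ and $\rho_\ell$.
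2. For $0\le i\le\ell$ and $w\in V$, define the *test vector*
$$x_{i,w}=60\,Z_i\chi_w\big/\sqrt{\rho_i(\chi_w)} .$$
Decode each vector $\sqrt{\alpha_\ell}\,Y_\ell x_{i,w}$ by Lemma 3. These vectors are the columns of the matrices $Y_\ell Z_i$, rescaled. Let $F_\ell$ be the union of the decoded sets.
3. For a pair $e$, let $t_e$ be the least of $1,2,4,\dots$ such that $\alpha_\ell\,\rho_\ell(b_e)\,t_e^2\ge1$. Let $H_\ell$ consist of the pairs $e\in F_\ell$ with $s_e\ge t_e$, each with weight $t_e^2$.

Output $H_T$.

## 5. Proof of the Theorem

We show by induction that w.h.p., at every stage, $Z_\ell$ and $\rho_\ell$ satisfy (2) with $K=K_\ell$, and $H_\ell$ is a weighted subgraph of $G$ with
$$|E(H_\ell)|\le40\alpha_\ell n,\qquad-\delta_\ell K_\ell\preceq L_{H_\ell}-L\preceq\delta_\ell K_\ell .\tag{3}$$

The matrix in Step 1 differs from $K_\ell$ by $L_{H_{\ell-1}}-L$. This difference lies between $-\frac12K_\ell$ and $\frac12K_\ell$. For $\ell=0$ this follows from $L\preceq nI$. For $\ell>0$ it follows from (3) and $K_{\ell-1}\preceq2K_\ell$. So Lemma 4 applies.

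Condition on a successful outcome of the earlier stages and of Step 1 of stage $\ell$. This fixes the test vectors and all thresholds $t_e$. The matrices $D_\ell$ and $S_\ell$ have not yet been used in recovery, so they keep their original distribution. Write $\alpha=\alpha_\ell$.

### (a) The test vectors have bounded energy and detect every pair

By (2), the eigenvalues of $K_i^{1/2}Z_iK_i^{1/2}$ lie in $[1,10]$. Hence $Z_iK_iZ_i\preceq100K_i^{-1}$, and every test vector $x=x_{i,w}$ satisfies
$$x^\top Lx\le x^\top K_ix\le60^2\cdot100\,\frac{r_i(\chi_w)}{\rho_i(\chi_w)}\le600^2.\tag{4}$$

Now let $e=\{u,v\}$ and $R=r_\ell(b_e)$, and take $i$ from Lemma 1. Then
$$b_e^\top Z_i\chi_u-b_e^\top Z_i\chi_v=b_e^\top Z_ib_e\ge r_i(b_e)\ge R/2 .$$
So $|b_e^\top Z_i\chi_w|\ge R/4$ for some $w\in\{u,v\}$. Also $\rho_i(\chi_w)\le10r_i(\chi_w)\le20R$. Therefore
$$(b_e^\top x_{i,w})^2\ge\frac{60^2(R/4)^2}{20R}\ge10R\ge\rho_\ell(b_e).\tag{5}$$

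### (b) The decoder recovers exactly the intended sample

Let $H^*$ consist of all edges $e\in E$ with $s_e\ge t_e$, each with weight $t_e^2$. We show that $H_\ell=H^*$ w.h.p.

For a test vector $x$, Step 2 decodes $S_\ell y$, where $y=\sqrt\alpha\,D_\ell Bx$. The variables $\min\{y_e^2,1\}$ are $k$-wise independent. By (4), their expectations sum to at most
$$\alpha(J+1)\,x^\top Lx\le M_\ell/4 .$$
Lemma 2 with $d=1$ gives $\sum_e\min\{y_e^2,1\}\le M_\ell$ w.h.p. Since $S_\ell$ is independent of $y$, the conclusion of Lemma 3 holds w.h.p., simultaneously for all $(\ell+1)n$ test vectors.

Every such $y$ vanishes outside $E$, so $F_\ell\subseteq E$. Conversely, let $e$ be an edge of $H^*$ and let $x$ be its test vector from (5). Then
$$y_e^2=\alpha s_e^2(b_e^\top x)^2\ge\alpha t_e^2\rho_\ell(b_e)\ge1,$$
so $e\in F_\ell$. Thus $H_\ell=H^*$.

### (c) The intended sample satisfies (3)

Here we use only the randomness of $D_\ell$, and we do not condition on the event in (b).

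Since $\rho_\ell(b_e)\ge1/n$ by (1) and (2), we have $t_e\le2^J$. So the edges of $G$ enter $H^*$ $k$-wise independently, with probabilities
$$t_e^{-2}\le\alpha\rho_\ell(b_e)\le10\alpha\,r_\ell(b_e).$$
Moreover, $\sum_{e\in E}r_\ell(b_e)=\operatorname{tr}(K_\ell^{-1}L)\le n$. Lemma 2 with $d=1$ and $\mu=10\alpha n$ shows that $H^*$ has at most $40\alpha n$ edges w.h.p.

An edge with $t_e=1$ is always kept, with weight $1$, and causes no error. For every other edge put
$$X_e=\frac\alpha4\,t_e^2\,\mathbf 1[s_e\ge t_e]\;K_\ell^{-1/2}b_eb_e^\top K_\ell^{-1/2}.$$
By minimality of $t_e$, we have $\|X_e\|\le\alpha(t_e/2)^2\rho_\ell(b_e)<1$. Also
$$\sum_e\mathbb EX_e\preceq\frac\alpha4K_\ell^{-1/2}LK_\ell^{-1/2}\preceq\frac\alpha4I .$$
Lemma 2 with $\mu=\alpha/4\ge k$ gives, w.h.p.,
$$\big\|K_\ell^{-1/2}(L_{H^*}-L)K_\ell^{-1/2}\big\|=\frac4\alpha\Big\|\sum_e(X_e-\mathbb EX_e)\Big\|\le6\sqrt{k/\alpha}=\delta_\ell .$$
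A union bound with (b) proves (3) and completes the induction.

### The output

Every nonzero eigenvalue of $L$ is at least $n^{-2}$. To see this, take a unit eigenvector $x$ supported on one component. Its entries sum to zero, so two entries in that component differ by at least $n^{-1/2}$. Cauchy–Schwarz along a path between them gives $x^\top Lx\ge n^{-2}$.

Since $\gamma_T\le n^{-2}$, it follows that $x^\top K_Tx\le2x^\top Lx$ for all $x\perp\ker L$. For these $x$, (3) gives
$$|x^\top(L_{H_T}-L)x|\le\varepsilon\,x^\top Lx .$$
As $H_T$ is a subgraph of $G$, both Laplacians annihilate $\ker L$. So the inequality holds for all $x$. The number of edges is at most $40\alpha_Tn=O(\varepsilon^{-2}n\log n)$.

### Space and time

The matrix $Y_\ell$ has $n$ columns and $\tilde O(\varepsilon^{-2})$ rows. Its entries are integers of absolute value at most $n2^J$. Each of the $O(\log n)$ stages stores $O(\log^2n)$ seed bits. Inserting or deleting $e=\{u,v\}$ adds $\pm s_e$ times column $e$ of $S_\ell$ to columns $u$ and $v$ of $Y_\ell$. Over all stages this takes $\tilde O(1)$ time.

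In recovery, Step 1 takes $\tilde O(n)$ time, because every graph $H_{\ell-1}$ used there has $O(n\log n)$ edges.

In Step 2 the test vectors are never formed. We compute $Y_\ell Z_i$ by applying the symmetric matrix $Z_i$ to each row of $Y_\ell$, in total time $\tilde O(n/\varepsilon^2)$. We then rescale and decode its $n$ columns, in time $\tilde O(\varepsilon^{-2})$ each. There are $O(\log^2n)$ pairs $(i,\ell)$.

Step 3 takes $\tilde O(1)$ time per decoded pair. So recovery takes $\tilde O(n/\varepsilon^2)$ time and space whenever the events above hold, and we abort if it exceeds this budget. This proves the Theorem. ∎
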